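# A short proof of finite energy well-posedness for the Maxwell–scalar field system on the Einstein cylinder

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nicolas and Taujanskas proved that the Maxwell–scalar field system on $\mathbb R\times S^3$ has unique global finite energy solutions in Lorenz gauge. We give a short, self-contained proof. It uses no theorem on Minkowski space, no null form estimate and no $X^{s,b}$ space. The only dispersive input comes from the elementary bounds on the sums $\sum_{n\le N}n^{-1}\sin nx$ and their derivatives. The proof also removes the loss of regularity in the scalar field and gains half a derivative for the potential.

## 1. Introduction

### The problem

The unknowns are a real potential $A=(A_0,\mathbf A)$ and a complex function $\phi$ on $\mathbb R\times S^3$. Put
$$E=\partial_t\mathbf A-\nabla A_0,\qquad B=\operatorname{curl}\mathbf A,\qquad D\phi=(D_0\phi,\mathbf D\phi)=(\partial_t\phi+iA_0\phi,\ \nabla\phi+i\mathbf A\phi).\tag{1}$$
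In the conventions of [NT], the system is
$$\partial_tE+\operatorname{curl}B=-\operatorname{Im}(\bar\phi\,\mathbf D\phi),\qquad \operatorname{div}E=-\operatorname{Im}(\bar\phi D_0\phi),\qquad D_0D_0\phi-\mathbf D\cdot\mathbf D\phi+\phi=0.\tag{2}$$
The Lorenz gauge condition is $\partial_tA_0=\operatorname{div}\mathbf A$, and the energy is
$$\mathscr E=\tfrac12\int_{S^3}|E|^2+|B|^2+|D_0\phi|^2+|\mathbf D\phi|^2+|\phi|^2 .$$

Write $CX=C(\mathbb R;X)$ and $C^1X=C^1(\mathbb R;X)$. A *finite energy solution* is a distributional solution of (2) with
$$A,\ \phi,\ E,\ B,\ D\phi\in CL^2 .$$
All products in (1) and (2) then lie in $CL^1$.

*Finite energy data* consist of $E_0,B_0,U=(U_0,\mathbf U),\phi_0\in L^2(S^3)$ and an initial potential $\alpha=(\alpha_0,\boldsymbol\alpha)\in L^2(S^3)$, such that
$$\operatorname{div}E_0=-\operatorname{Im}(\bar\phi_0U_0),\qquad B_0=\operatorname{curl}\boldsymbol\alpha,\qquad \mathbf U=(\nabla+i\boldsymbol\alpha)\phi_0 .$$
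The last two relations are forced by (1) at $t=0$. In [NT] they are implicit in the notion of data, and are used in Lemma 5.4 there.

Uniqueness requires fixing $\alpha$, because the change $(A_0,\phi)\mapsto(A_0+1,e^{-it}\phi)$ preserves (2), the Lorenz condition and $(E_0,B_0,U,\phi_0)$. The choice made in [NT, Theorem 11.4] is $A_0=\partial_tA_0=0$ at $t=0$, that is,
$$\alpha_0=0,\qquad\operatorname{div}\boldsymbol\alpha=0.\tag{3}$$
In that case $\alpha$ is determined by $B_0$ and belongs to $H^1$.

### Previous results

On Minkowski space, finite energy global well-posedness is due to Klainerman and Machedon [KM] in Coulomb gauge, and to Selberg and Tesfahun [ST] in Lorenz gauge. Masmoudi and Nakanishi [MN] proved unconditional uniqueness in Coulomb gauge. These works rely on null form estimates.

On $\mathbb R\times S^3$, Nicolas and Taujanskas [NT, Theorem 6.1] proved that there is a unique global finite energy solution in Lorenz gauge, with conserved energy, such that for arbitrarily small $\delta>0$
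$$A\in CH^{\frac12-\delta}\cap C^1H^{-\frac12-\delta},\qquad \phi\in CH^{1-\delta}\cap C^1H^{-\delta}.$$
To my knowledge theirs is the only existing proof. It transfers modified data to two conformal copies of Minkowski space and applies [ST] in each. It then changes foliation by means of null form and wave-Sobolev product estimates, patches the two solutions, and iterates with rough gauge transformations.

### What is new

**Theorem 1.** *For all finite energy data there is exactly one finite energy solution in Lorenz gauge with*
$$(A,\phi,E,B,D\phi)|_{t=0}=(\alpha,\phi_0,E_0,B_0,U).$$
*Its energy is conserved. If $\alpha\in H^s$ with $0\le s<1$, then*
$$A\in CH^s\cap C^1H^{s-1},\qquad \phi\in CH^\sigma\cap C^1H^{\sigma-1},\qquad \sigma=\min(1,s+\tfrac12).$$

The case $s=\frac12-\delta$ is the theorem of [NT], with uniqueness in a larger class. Under (3), every $s<1$ is allowed, so
$$\phi\in CH^1\cap C^1L^2,\qquad A\in CH^{1-\delta}\cap C^1H^{-\delta}\quad\text{for all }\delta>0 .$$
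In [NT, Remark 2.1] the first property was left open, and the second was expected but not proved. We make no claim about $A\in CH^1$.

The main novelty is the proof. In Coulomb gauge the system is Hamiltonian, so its truncation to frequencies at most $N$ conserves energy. We compare an arbitrary solution with the solution of the truncated system, in $L^2\times H^{-1}$. Their distance is $O(1/N)$ at $t=0$, and this bound at most doubles on each time interval of length $c/\log N$. The distance is therefore $O(N^{K|t|-1})$, which tends to zero for $|t|<1/K$. This gives uniqueness. Existence follows from compactness, and energy conservation from uniqueness. One linear wave equation then gives the Lorenz gauge.

Several ideas are borrowed. The Coulomb gauge is the setting of [KM]. Constructing weak solutions by the Galerkin method is classical [L]. Playing a logarithmic loss against a power gain to prove uniqueness goes back to Yudovich [Y]. Lemma 2 is an analogue on $S^3$ of the logarithmic endpoint Strichartz estimate that Joly, Métivier and Rauch [JMR] used to prove uniqueness for Maxwell's equations in a ferromagnetic medium; see also [DS].

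## 2. Preliminaries

We write $\|\cdot\|_p$ for the $L^p(S^3)$ norm and $\langle f,g\rangle=\operatorname{Re}\int\bar f\cdot g$. Constants $C$ are absolute, and constants $C_R$ depend only on $R$.

Let $X_1,X_2,X_3$ be a left-invariant orthonormal frame on $S^3=SU(2)$, with $[X_j,X_k]=2\epsilon_{jkl}X_l$. We use it to orient $S^3$; the other orientation only changes the sign of $B$. We identify a vector field with its three components, so that
$$(\nabla f)_j=X_jf,\qquad\operatorname{div}a=X_ja_j,\qquad(\operatorname{curl}a)_j=\epsilon_{jkl}X_ka_l-2a_j .$$
The operators $\Delta=X_jX_j$ and $\Lambda=(1-\Delta)^{1/2}$ act on each component, and $\|f\|_{H^s}=\|\Lambda^sf\|_2$. The commutation relations give
$$(\operatorname{curl}+1)^2=\Lambda^2+\nabla\operatorname{div}.\tag{4}$$

Let $\Delta^{-1}$ invert $\Delta$ on functions of mean zero and vanish on constants. Let $P=1-\nabla\Delta^{-1}\operatorname{div}$ be the orthogonal projection onto divergence-free fields, and let $\Pi_N=\mathbf 1_{[1,N]}(\Lambda)$. The $X_j$ are Killing fields, so all functions of $\Lambda$ commute with $X_j$, $\operatorname{curl}$ and $P$.

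We use the following textbook facts.

* **(F1)** The eigenvalues of $\Lambda$ are $n=1,2,\dots$. The $n$-th eigenprojection has kernel $n\sin(n\theta)/(2\pi^2\sin\theta)$, where $\theta=\operatorname{dist}(x,y)$.
* **(F2)** The Sobolev and Rellich embedding theorems. In particular $H^1\subset L^6$, $H^{1/2}\subset L^3$, $W^{1,3/2}\subset L^3$, $L^{6/5}\subset H^{-1}$ and $L^{3/2}\subset H^{-1/2}$.
* **(F3)** The kernel of $\Delta^{-1}$ is $O(1/\theta)$, and Hardy's inequality $\|f/\operatorname{dist}(x,\cdot)\|_2\le C\|f\|_{H^1}$ holds.
* **(F4)** If $\operatorname{div}a=0$, then $\|a\|_{H^1}\le C\|\operatorname{curl}a\|_2$.

## 3. The linear estimate

For a pair $z=(u,v)$ of vector-valued functions, put
$$|z|_s^2=\|u\|_{H^s}^2+\|v\|_{H^{s-1}}^2,\qquad Lz=(v,-\Lambda^2u).$$
The free wave group $S(t)=e^{tL}$ preserves each norm $|\cdot|_s$.

**Lemma 2.** *Let $N\ge3$ and $0<\varepsilon\le1$, and let $I$ be an interval of length at most $\varepsilon^2/\log N$.*

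(a) *For $f\in L^\infty(I;L^1)$,*
$$\Big|\int_IS(-t)\big(0,\Pi_Nf(t)\big)\,dt\Big|_0\le C\varepsilon\sup_I\|f\|_1 .$$

(b) *If $u(t)$ is the first component of $S(t)\Pi_Nz$, then*
$$\int_I\|u(t)\|_\infty\,dt\le C\varepsilon|z|_1 .$$

*Proof.* By (F1), the kernel of $\Lambda^{-2}\cos(t\Lambda)\Pi_N$ is
$$k(t,\theta)=\sum_{n\le N}\frac{\cos nt\,\sin n\theta}{2\pi^2n\sin\theta}=\frac{\gamma(t+\theta)-\gamma(t-\theta)}{4\pi^2\sin\theta},\qquad\gamma(x)=\sum_{n\le N}\frac{\sin nx}{n}.$$
It is classical that $|\gamma|\le C$ and $|\gamma'(x)|\le1/|\sin(x/2)|$, uniformly in $N$. We claim that
$$|k(t,\theta)|\le C\min(N,1/|t|)\qquad\text{for }|t|\le1.\tag{5}$$

Each term of the sum is at most $1$ in absolute value, which gives the bound $N$. For the other bound, let $0<t\le1$ and $\theta'=\min(\theta,\pi-\theta)$, so that $\sin\theta\ge2\theta'/\pi$. If $\theta'\ge t/2$, use $|\gamma|\le C$. If $\theta'<t/2$, then modulo $2\pi$ the points $t\pm\theta$ are the ends of an interval of length $2\theta'$ centred at $t$ or at $t+\pi$. On that interval $|\gamma'|\le C/t$, and the mean value theorem gives (5).

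Let $(\tilde u,\tilde v)$ be the integral in (a):
$$\tilde u=-\int_I\Lambda^{-1}\sin(t\Lambda)\Pi_Nf\,dt,\qquad\tilde v=\int_I\cos(t\Lambda)\Pi_Nf\,dt .$$
By the addition formula for the cosine and (5),
$$|(\tilde u,\tilde v)|_0^2=\iint_{I\times I}\big\langle\Lambda^{-2}\cos((t-t')\Lambda)\Pi_Nf(t'),f(t)\big\rangle\,dt\,dt'\le C|I|\log N\,\sup_I\|f\|_1^2 .$$
This proves (a).

For (b), write $z=(u_0,v_0)$. Then
$$\int_I\langle u,f\rangle\,dt=\langle u_0,\tilde v\rangle-\langle v_0,\tilde u\rangle\le|z|_1\,|(\tilde u,\tilde v)|_0 .$$
Apply (a) and take the supremum over all $f$ with $\sup_I\|f\|_1\le1$. ∎

## 4. The equations in Coulomb gauge

From now on $z=(u,v)$ with $u=(a,\varphi)$ and $v=(\eta,\psi)$. Here $a,\eta$ are real divergence-free vector fields and $\varphi,\psi$ are complex functions. Let $\mathcal H^s$ be the real Hilbert space of such $z$ with norm $|z|_s$. Put
$$\rho=\operatorname{Im}(\bar\varphi\psi),\qquad V=\Delta^{-1}\rho,\qquad J=\operatorname{Im}\big(\bar\varphi(\nabla+ia)\varphi\big).$$
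We study the system
$$\begin{aligned}\partial_ta&=\eta,&\qquad\partial_t\eta&=-\operatorname{curl}^2a-PJ,\\ \partial_t\varphi&=\psi-iV\varphi,&\partial_t\psi&=(\nabla+ia)^2\varphi-\varphi-iV\psi .\end{aligned}\tag{6}$$
Section 6 shows that, when $\int\rho=0$, this is (2) in Coulomb gauge.

By (4), the system has the form
$$\partial_tz=Lz+F(z),\qquad F(z)=G(z)+\big(0,PQ(u)\big),$$
where $P$ acts on the vector part only, and
$$\begin{aligned}Q(u)&=\big(-\operatorname{Im}(\bar\varphi\nabla\varphi),\ 2ia\cdot\nabla\varphi\big),\\ G(z)&=\Big(\big(0,\,-iV\varphi\big),\ \big((2\operatorname{curl}+1)a-P(|\varphi|^2a),\ -|a|^2\varphi-iV\psi\big)\Big).\end{aligned}$$

**Lemma 3.** *Let $z,z'\in\mathcal H^1$ with $|z|_1,|z'|_1\le R$. In* (a) *and* (b), *assume also that $u\in L^\infty$.*

(a) $|F(z)|_1\le C_R(1+\|u\|_\infty)$.

(b) $F(z)-F(z')=g+(0,Pf)$, *where*
$$|g|_0\le C_R(1+\|u\|_\infty)\,|z-z'|_0,\qquad\|f\|_1\le C_R|z-z'|_0 .$$

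(c) $|F(z)-F(z')|_0\le C_R|z-z'|_0^{1/2}$.

It is essential that $\|u'\|_\infty$ does not appear in (b).

*Proof. The term $Q$.* Let $u_p$ denote the real components of $u$. Each component of $Q(u)$ is a linear combination of products $u_pX_ju_q$. Hence $\|Q(u)\|_2\le CR\|u\|_\infty$. With $w=u-u'$,
$$u_pX_ju_q-u'_pX_ju'_q=X_j(u_pw_q)+\big(w_pX_ju'_q-w_qX_ju_p\big).$$
The first term has $H^{-1}$ norm at most $\|u\|_\infty\|w\|_2$, and contributes to $g$. The second has $L^1$ norm at most $2R\|w\|_2$, and contributes to $f$. For (c), both terms have $H^{-1}$ norm at most $CR\|w\|_3$ by Hölder's inequality and (F2), and $\|w\|_3\le\|w\|_2^{1/2}\|w\|_6^{1/2}$.

*The term $G$.* It remains to show that
$$|G(z)|_1\le C_R,\qquad|G(z)-G(z')|_0\le C_R|z-z'|_0 .\tag{7}$$
This is clear for the linear term. For $|\varphi|^2a$ and $|a|^2\varphi$ it follows from $L^6\cdot L^6\cdot L^6\subset L^2$ and $L^6\cdot L^6\cdot L^2\subset L^{6/5}\subset H^{-1}$.

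For the terms containing $V$, put $\|m\|_*=\|m\|_\infty+\|\nabla m\|_3$. Multiplication by $m$ has norm at most $C\|m\|_*$ on $L^2$ and on $H^1$, and hence on $H^{-1}$. Moreover,
$$\|\Delta^{-1}(h_1h_2)\|_*\le C\|h_1\|_{H^1}\|h_2\|_2 .\tag{8}$$
Here the $L^\infty$ bound follows from (F3) and the Cauchy–Schwarz inequality. The gradient bound follows from $h_1h_2\in L^{3/2}\subset H^{-1/2}$ and $H^{1/2}\subset L^3$.

Thus $\|V\|_*,\|V'\|_*\le C_R$. This gives the first bound in (7), and controls $V'(\varphi-\varphi')$ and $V'(\psi-\psi')$ in the second. Finally, with $m=\Delta^{-1}(h_1h_2)$,
$$\Big|\int(V-V')h_1h_2\Big|=\Big|\int(\rho-\rho')\,m\Big|\le C\|m\|_*\big(\|\varphi-\varphi'\|_2\|\psi\|_2+\|\varphi'\|_{H^1}\|\psi-\psi'\|_{H^{-1}}\big).$$
By (8), this is at most $C_R|z-z'|_0\|h_1\|_{H^1}\|h_2\|_2$. Taking $h_1=\varphi$ bounds $(V-V')\varphi$ in $L^2$. Taking $h_2=\psi$ bounds $(V-V')\psi$ in $H^{-1}$. This proves (7). ∎

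The energy of (6) is
$$H(z)=\tfrac12\Big(\|\eta\|_2^2+\|\nabla V\|_2^2+\|\operatorname{curl}a\|_2^2+\|\psi\|_2^2+\|(\nabla+ia)\varphi\|_2^2+\|\varphi\|_2^2\Big).$$
The variation of $\frac12\|\nabla V\|_2^2$ is
$$-\langle V,\delta\rho\rangle=\langle iV\psi,\delta\varphi\rangle-\langle iV\varphi,\delta\psi\rangle,$$
and the variation of $\frac12\|(\nabla+ia)\varphi\|_2^2$ in $a$ is $\langle PJ,\delta a\rangle$. So (6) is the Hamiltonian system
$$\partial_tu=\nabla_vH,\qquad\partial_tv=-\nabla_uH,\tag{9}$$
with gradients taken for $\langle\cdot,\cdot\rangle$.

**Lemma 4.** *The function $H$ is continuous on $\mathcal H^1$, and its sublevel sets are bounded. If $z_n\rightharpoonup z$ weakly in $\mathcal H^1$, then $H(z)\le\liminf H(z_n)$. If in addition $H(z_n)\to H(z)$, then $z_n\to z$ strongly.*

*Proof.* A bound on $H$ controls $\|v\|_2$, $\|\varphi\|_2$ and, by (F4), $\|a\|_{H^1}$. It then controls $\|\varphi\|_{H^1}$, because
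$$\|\nabla\varphi\|_2\le\|(\nabla+ia)\varphi\|_2+C\|a\|_6\|\varphi\|_2^{1/2}\|\varphi\|_{H^1}^{1/2}.$$
Next, write
$$2H=\Big[\|v\|_2^2+\|\operatorname{curl}a\|_2^2+\|\varphi\|_{H^1}^2\Big]+\Big[\|\nabla V\|_2^2+2\langle\nabla\varphi,ia\varphi\rangle+\|a\varphi\|_2^2\Big].$$
The first bracket is the square of an equivalent Hilbert norm on $\mathcal H^1$. So it suffices to show that the second converges along weakly convergent sequences. By Rellich's theorem, $u_n\to u$ in $L^4$. Hence $a_n\varphi_n\to a\varphi$ in $L^2$, and $\rho_n\rightharpoonup\rho$ in $L^{4/3}$. Since $L^{4/3}$ embeds compactly in $H^{-1}$, also $\nabla V_n\to\nabla V$ in $L^2$. ∎

## 5. Existence and uniqueness in Coulomb gauge

A *weak solution* of (6) is a distributional solution $z\in C\mathcal H^0$ that is locally bounded in $\mathcal H^1$. It is weakly continuous in $\mathcal H^1$, and $F(z)\in C\mathcal H^0$ by Lemma 3(c).

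Given $z^0\in\mathcal H^1$ and $N\ge3$, define $z_N=(u_N,v_N)$ by the ordinary differential equation
$$\partial_tz_N=Lz_N+\Pi_NF(z_N),\qquad z_N(0)=\Pi_Nz^0,\tag{10}$$
in the finite-dimensional space $\Pi_N\mathcal H^1$. By (9), this is the Hamiltonian system of the restriction of $H$ to that space. Therefore
$$H(z_N(t))=H(\Pi_Nz^0)\longrightarrow H(z^0)\qquad(N\to\infty).\tag{11}$$
By Lemma 4, $z_N$ exists for all time and is bounded in $\mathcal H^1$, uniformly in $t$ and $N$.

The next proposition is the main step.

**Proposition 5.** *For each $R$ there is $K=K(R)$ with the following property. Let $z$ be a weak solution with $z(0)=z^0$, and suppose that $|z|_1,|z_N|_1\le R$ on $[-T,T]$. Then for $|t|\le T$,*
$$\Big|\int_0^t\|u_N\|_\infty\,dt'\Big|\le1+K|t|\log N,\qquad|z(t)-z_N(t)|_0\le2R\,N^{K|t|-1}.$$

*Proof.* We treat $t\ge0$; negative times are handled in the same way. Let $I=[t_0,t_1]\subset[0,T]$ have length at most $\varepsilon^2/\log N$, where $\varepsilon=\varepsilon(R)\le1$ is chosen below.

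*Step 1.* Put $\mu=\int_I\|u_N\|_\infty\,dt$, which is finite. Duhamel's formula reads
$$z_N(t)=S(t-t_0)z_N(t_0)+\int_{t_0}^tS(t-t')\Pi_NF(z_N(t'))\,dt'.$$
Lemma 2(b), Minkowski's inequality and Lemma 3(a) give
$$\mu\le C\varepsilon\Big(R+\int_I|F(z_N)|_1\,dt\Big)\le C_R\,\varepsilon\,(1+\mu).$$
For $\varepsilon$ small we conclude that $\mu\le2C_R\varepsilon\le1$.

*Step 2.* Put $y=z_N-\Pi_Nz$ and $d(t)=|y(t)|_0+R/N$. Since $|(1-\Pi_N)z|_0\le R/N$, we have
$$|z_N-z|_0\le d,\qquad d(0)=R/N.$$
The function $y$ satisfies
$$\partial_ty=Ly+\Pi_N\big(F(z_N)-F(z)\big).$$
Write $F(z_N)-F(z)=g+(0,Pf)$ by Lemma 3(b), with the $L^\infty$ norm falling on $u_N$. In Duhamel's formula, estimate $g$ directly and $f$ by Lemma 2(a); the projection $P$ commutes with $S(t)\Pi_N$ and does not increase $|\cdot|_0$. This gives
$$\sup_Id\le d(t_0)+C_R\big(|I|+\mu+\varepsilon\big)\sup_Id .$$
By Step 1, we can fix $\varepsilon=\varepsilon(R)$ so that the coefficient of $\sup_Id$ on the right is at most $\frac12$. Then $\sup_Id\le2d(t_0)$.

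Put $K=\varepsilon^{-2}$. The interval $[0,t]$ is a union of at most $1+Kt\log N$ consecutive intervals $I$. On each of them $\mu\le1$ and $d$ at most doubles. Both bounds follow. ∎

**Theorem 6.** *For every $z^0\in\mathcal H^1$ there is exactly one weak solution of (6) with $z(0)=z^0$. It belongs to $C\mathcal H^1\cap C^1\mathcal H^0$ and conserves $H$. Moreover,*
$$J\in L^1_{\rm loc}(\mathbb R;H^{-\kappa})\qquad\text{for every }\kappa>0.\tag{12}$$

*Proof. Uniqueness.* By Proposition 5, two weak solutions with the same value at $t=0$ both equal $\lim z_N$ near $t=0$. By time translation, the set of times at which they agree is open. It is also closed, so it is $\mathbb R$.

*Existence.* The $z_N$ are uniformly bounded in $\mathcal H^1$. By Lemma 3(c) with $z'=0$, the $\partial_tz_N$ are uniformly bounded in $\mathcal H^0$. By the theorems of Rellich and Arzelà–Ascoli, a subsequence converges to some $z$ in $\mathcal H^0$, locally uniformly in $t$. It also converges weakly in $\mathcal H^1$ for each $t$. Lemma 3(c) lets us pass to the limit in (10), so $z$ is a weak solution.

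*Energy and continuity.* By (11) and Lemma 4, $H(z(t))\le H(z(0))$ for all $t\in\mathbb R$. By uniqueness, $z(t+\cdot)$ is the solution constructed in this way from the datum $z(t)$. So the reverse inequality holds too, and $H$ is conserved. Weak continuity and Lemma 4 now give $z\in C\mathcal H^1$. The equation gives $z\in C^1\mathcal H^0$.

*Proof of (12).* Let $R$ bound $|z|_1$ and all $|z_N|_1$ on $\mathbb R$, and put $T=1/(2K)$. Split the first factor in $J=\operatorname{Im}(\bar\varphi(\nabla+ia)\varphi)$ according to $\varphi=\varphi_N+(\varphi-\varphi_N)$. Since $L^1\subset H^{-2}$, we have $\|\Pi_Mh\|_2\le CM^2\|h\|_1$. Proposition 5 therefore gives
$$\int_{-T}^T\|\Pi_MJ\|_2\,dt\le C_R\big(\log N+M^2N^{-1/2}\big).$$
Take $N=M^4$, multiply by $M^{-\kappa}$, and sum over $M=2,4,8,\dots$. This proves (12) near $t=0$, and hence near every time. ∎

## 6. Proof of Theorem 1

### Gauge transformations

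For real $\chi\in CH^1\cap C^1L^2$, put
$$(A_0,\mathbf A,\phi)^\chi=(A_0+\partial_t\chi,\ \mathbf A+\nabla\chi,\ e^{-i\chi}\phi).$$
This maps finite energy solutions to finite energy solutions. It fixes $E$ and $B$ and multiplies $D\phi$ by $e^{-i\chi}$, so it preserves $\mathscr E$.

For smooth $\chi$ this is the usual computation. In general, approximate $\chi$ by smooth functions in $H^1_{\rm loc}(\mathbb R\times S^3)$ and almost everywhere. The transformed quantities $A,\phi,E,B,D\phi$ converge in $L^2_{\rm loc}$. The nonlinear terms in (1) and (2) are bilinear in these quantities, so (1) and (2) pass to the limit. Continuity in time follows from dominated convergence.

### The Coulomb gauge

Say that a finite energy solution is in *Coulomb gauge* if $\operatorname{div}\mathbf A=0$ and $\int_{S^3}A_0=0$. We claim that such solutions correspond exactly to weak solutions of (6) with $\int\rho(0)=0$, through
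$$(A_0,\mathbf A,\phi)=(V,a,\varphi),\qquad\eta=PE,\qquad\psi=D_0\phi,$$
and that $\mathscr E=H$.

Take a finite energy solution in Coulomb gauge. By (F4), $a\in CH^1\subset CL^6$. Thus $\nabla\varphi=\mathbf D\varphi-ia\varphi\in CL^{3/2}$, so $\varphi\in CL^3$. The same identity now gives $\varphi\in CH^1$. The second equation of (2) reads $\Delta A_0=\rho$, so $\int\rho=0$ and $A_0=V$. Also $PE=\partial_ta$. Applying $P$ to the first equation of (2), and using the third, gives (6).

Conversely, let $z$ be a weak solution with $\int\rho(0)=0$. By Theorem 6, $\varphi\in CH^1\cap C^1L^2$ and $\psi\in CL^2\cap C^1H^{-1}$. This justifies the product rule in
$$\partial_t\rho=\operatorname{Im}\big(\overline{\partial_t\varphi}\,\psi+\bar\varphi\,\partial_t\psi\big)=\operatorname{Im}\big(\bar\varphi(\nabla+ia)^2\varphi\big)=\operatorname{div}J .$$
Hence $\int\rho=0$ for all $t$, and
$$\Delta V=\rho,\qquad\partial_tV=\Delta^{-1}\operatorname{div}J .\tag{13}$$
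So $E=\eta-\nabla V$ satisfies $\operatorname{div}E=-\rho$ and
$$\partial_tE+\operatorname{curl}B=-PJ-\nabla\Delta^{-1}\operatorname{div}J=-J .$$
The scalar equation in (2) is the second line of (6). Finally, $\|E\|_2^2=\|\eta\|_2^2+\|\nabla V\|_2^2$, so $\mathscr E=H$. This proves the claim.

Since $\rho,J\in CL^{3/2}\subset CH^{-1/2}$, (12) and (13) also give
$$V\in CH^{3/2},\qquad\partial_tV\in CH^{1/2}\cap L^1_{\rm loc}(\mathbb R;H^s)\quad\text{for all }s<1.\tag{14}$$

### Existence

Put $\chi_0=\Delta^{-1}\operatorname{div}\boldsymbol\alpha\in H^1$, so that $\boldsymbol\alpha=P\boldsymbol\alpha+\nabla\chi_0$. Define
$$z^0=\big((P\boldsymbol\alpha,\ e^{i\chi_0}\phi_0),\ (PE_0,\ e^{i\chi_0}U_0)\big).$$
We have $\operatorname{curl}P\boldsymbol\alpha=B_0$ and $(\nabla+iP\boldsymbol\alpha)(e^{i\chi_0}\phi_0)=e^{i\chi_0}\mathbf U$. As above, this implies $z^0\in\mathcal H^1$. Also $\rho(0)=-\operatorname{div}E_0$, which has mean zero.

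Theorem 6 therefore gives a finite energy solution $(V,a,\varphi)$ in Coulomb gauge, with conserved energy. Its initial electric field is $PE_0+\nabla\Delta^{-1}\operatorname{div}E_0=E_0$. Let $\chi\in CH^1\cap C^1L^2$ be the unique solution of the linear problem
$$(\partial_t^2-\Delta)\chi=-\partial_tV,\qquad\chi(0)=\chi_0,\qquad\partial_t\chi(0)=\alpha_0-V(0).\tag{15}$$
Then $(A,\phi)=(V,a,\varphi)^\chi$ is a finite energy solution with the required data and with conserved energy. The equation in (15) is exactly its Lorenz condition.

### Uniqueness

Let $(A',\phi')$ be any finite energy solution in Lorenz gauge with the same data. Put
$$\chi'(t)=\Delta^{-1}\operatorname{div}\mathbf A'(t)+\frac1{2\pi^2}\int_0^t\!\int_{S^3}A'_0 .$$
Then $\chi'\in CH^1$, $\chi'(0)=\chi_0$, and $\partial_t\chi'=A_0'+\Delta^{-1}\operatorname{div}E'\in CL^2$. The solution $(A',\phi')^{-\chi'}$ is in Coulomb gauge and has datum $z^0$. By Theorem 6 it equals $(V,a,\varphi)$.

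Thus $(A',\phi')=(V,a,\varphi)^{\chi'}$. The Lorenz condition and the initial conditions say that $\chi'$ solves (15). Hence $\chi'=\chi$ and $(A',\phi')=(A,\phi)$.

### Regularity

Let $\alpha\in H^s$ with $0\le s<1$. By (14), the data in (15) lie in $H^{s+1}\times H^s$ and the source lies in $L^1_{\rm loc}(\mathbb R;H^s)$. The linear energy estimate gives $\chi\in CH^{s+1}\cap C^1H^s$, and the equation then gives $\partial_t^2\chi\in CH^{s-1}$. Therefore
$$A=(V+\partial_t\chi,\ a+\nabla\chi)\in CH^s\cap C^1H^{s-1}.$$

For $\phi$ it suffices to treat $s\le\frac12$. We have $\phi=e^{-i\chi}\varphi\in CL^6$ and $A\in CL^{6/(3-2s)}$. Hence $A\phi\in CL^{3/(2-s)}\subset CH^{s-1/2}$, and
$$(\partial_t\phi,\nabla\phi)=D\phi-iA\phi\in CH^{s-1/2}.$$
This completes the proof of Theorem 1. ∎

## 7. Complement: approximation by smoother solutions

Remark 6.2 of [NT] adds that the solution is a limit of smoother solutions in the energy norm. This is not needed for Theorem 1, but the same estimates give it.

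**Proposition 7.** *The solution map of Theorem 6 is continuous from $\mathcal H^1$ to $C([-T,T];\mathcal H^1)$ for every $T$. If $z^0\in\mathcal H^2$, then $z\in C\mathcal H^2$.*

*Proof.* Let $z^{(n)}$ be solutions with $z^{(n)}(0)\to z^0$ in $\mathcal H^1$. The compactness argument of Theorem 6, together with uniqueness, gives $z^{(n)}\to z$ in $\mathcal H^0$, locally uniformly in time. If $t_n\to t$, then $z^{(n)}(t_n)\rightharpoonup z(t)$ in $\mathcal H^1$, and the energies converge. By Lemma 4 the convergence is strong. This proves the first claim.

For the second we argue in the spirit of [BG]. Apply $X_j$ to $F(z)$ and use the Leibniz rule. Here $X_j$ commutes with $\Delta^{-1}$, and $P$ is bounded on $H^1$. The bounds in the proof of Lemma 3, together with the Gagliardo–Nirenberg inequality $\|\nabla u\|_4^2\le C\|u\|_\infty\|u\|_{H^2}$, show that $F$ is a continuous polynomial map on $\mathcal H^2$ and that
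$$|F(z)|_2\le C_R(1+\|u\|_\infty)\,|z|_2\qquad\text{when }|z|_1\le R.\tag{16}$$
By Picard iteration and uniqueness, $z$ is continuous in $\mathcal H^2$ for as long as $|z|_2$ stays bounded.

Suppose that $|z|_2$ becomes unbounded at a finite time, say positive. For large $k$, let $t_k>0$ be the first time at which $|z|_2=2^k$. Put $N=4^k$ and $I=[t_k,t_{k+1}]$. By (F1), on $I$ we have
$$\|(1-\Pi_N)u\|_\infty\le CN^{-1/2}|z|_2\le C.$$
If $|I|\le\varepsilon^2/\log N$, Step 1 of Proposition 5, applied to $\Pi_Nz$, gives $\int_I\|u\|_\infty\,dt\le C_R\varepsilon$. Then (16) and Gronwall's inequality give $2\le e^{C_R\varepsilon}$, which is false for small $\varepsilon=\varepsilon(R)$. Hence $t_{k+1}-t_k\ge\varepsilon^2/(k\log4)$, so $t_k\to\infty$. This is a contradiction. ∎

A datum with $\int\rho=0$ is a limit in $\mathcal H^1$ of smooth data with the same property. Indeed, take $\Pi_Nz^0$ and, if $\varphi\ne0$, replace $\Pi_N\psi$ by $\Pi_N\psi-ic_N\Pi_N\varphi$ for suitable real $c_N\to0$. Approximate the Cauchy data in (15) by smooth functions as well. The resulting Lorenz gauge solutions have $A,\phi\in CH^2$. Their fields $A,\phi,E,B,D\phi$ converge in $L^2$, locally uniformly in time, to those of the solution in Theorem 1.
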